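# Branched developing maps for totally hyperbolic representations: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin recently proved that a representation of a closed surface group into $\mathrm{PSL}_2(\mathbb R)$ which sends every essential simple closed curve to a hyperbolic element has a branched developing map. We give a short proof. A single compactness argument both produces equivariant maps with short folds and removes those folds.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, and let $\mathbb H$ be the hyperbolic plane.

**Theorem (Lin [L]).** *Suppose that $\rho:\pi_1\Sigma\to\mathrm{PSL}_2(\mathbb R)$ sends every essential simple closed curve to a hyperbolic element. Then there is a continuous $\rho$-equivariant map $\widetilde\Sigma\to\mathbb H$ which is a local homeomorphism away from a discrete set, and has the form $z\mapsto z^m$ near each point of that set.*

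**Previous results.** Bowditch [B] asked whether such a $\rho$ must be Fuchsian, and Marché and Wolff [MW] proved this in genus two. Deroin and Tholozan [DT] constructed branched developing maps for all representations of Euler class $\pm(2g-3)$. Lin's theorem rules out Euler class zero, so by [MW] it gives Goldman's ergodicity conjecture on that component for $g\ge3$. Wan [W] used it to treat Euler classes $0<|e|\le g-1$. To our knowledge, the proof in [L] is the only previous one.

**What is new.** Our contribution is a simpler proof of the full theorem. Lin first constructs maps of nearly minimal area which are branched away from finitely many short folds [L, §4]. The folds are then removed by surgery [L, §§5–13]. This requires quantitative estimates for moving branch points, a theory of "flower neighborhoods", three models for merging folds, and a case analysis reducing to those models.

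We use none of this surgery. Instead, we observe that the degeneration argument which produces folded maps from harmonic maps also applies to the folded maps themselves. The folds then lie in planar subsurfaces with nearly trivial holonomy. On each of these we discard the map and build a new one with at most one fold. Either the number of folds drops, or every fold moves a definite distance in the direction that decreases area. Neither can go on forever.

We keep several ideas from earlier work. Degenerating an energy-minimizing sequence comes from [DT] and [L]. Short folds, the area contradiction and the use of one-holed tori come from [L], and the constructions in Lemmas 3 and 5 are variants of those in [L, §4]. Lemma 2 is an easy case of Goldman's trace reduction [G]. We prove everything we need from these sources.

**Quoted results.** Apart from elementary geometry and complex analysis, we use three classical facts.

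* **(T1)** If $\rho$ fixes no point of $\partial\mathbb H$, then every complex structure on $\Sigma$ admits an equivariant harmonic map, which minimizes energy among equivariant Lipschitz maps [C, D].
* **(T2)** Consider harmonic maps from a connected surface to $\mathbb H$, with respect to metrics converging in $C^\infty_{\rm loc}$. If they have locally bounded energy and are bounded at one point, a subsequence converges in $C^\infty_{\rm loc}$ to a harmonic map. Harmonic maps to $\mathbb H$ are real analytic in conformal coordinates [ES, S].
* **(T3)** Let $X_n$ be closed hyperbolic surfaces of genus $g$. After passing to a subsequence, there are a possibly empty multicurve $\Gamma\subset\Sigma$ and diffeomorphisms $\Sigma\to X_n$ such that the pulled-back metrics converge in $C^\infty_{\rm loc}(\Sigma\setminus\Gamma)$ to a complete hyperbolic metric of finite area [H, Ch. IV].

Fix $\rho$ as in the theorem. Fact (T1) applies, since if $\rho$ fixed a point at infinity, the boundary of a one-holed torus would be parabolic or trivial.

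## 2. Pieces and folds

A *curve* is an essential simple closed curve in $\Sigma$. *Subsurfaces* are compact, connected and bounded by curves; annuli are allowed. A *map on* a subsurface $W$ is a continuous equivariant map $\widetilde W\to\mathbb H$, that is, a section over $W$ of the flat $\mathbb H$-bundle of $\rho$. Sections can be carried along isotopies of $\Sigma$, so subsurfaces matter only up to isotopy.

A map is *branched of sign $+$* (respectively $-$) if it is locally $z\mapsto z^m$ (respectively $\bar z^m$), $m\ge1$, in oriented topological charts. Its area is that of the pulled-back metric. If a map embeds every closed cell of a finite cell decomposition, all with the same sign, then it is branched in the interior. Indeed, it is a local homeomorphism along the open edges, and hence a finite covering of a punctured disc near each vertex. We use this without further comment.

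### Cylinders

Near a curve $c$, a map descends to a map into the cylinder $C_c=\mathbb H/\langle\rho(c)\rangle$. Let $\ell_c$ be the translation length of $\rho(c)$, and let $t$ be signed distance from its axis. The metric on $C_c$ is
$$dt^2+\cosh^2t\,du^2,\qquad u\in\mathbb R/\ell_c\mathbb Z .$$
The level sets of $t$ are *parallels*, those of $u$ are *meridians*, and the region between two parallels is a *band*.

* **(C1)** If $\rho(c)$ moves a point with coordinate $t$ by a distance $d$, then $\sinh(d/2)=\cosh t\,\sinh(\ell_c/2)$. Hence any parallel within distance $r$ of that point has length at most $2e^r\sinh(d/2)$.
* **(C2)** The area of an embedded annulus is at most the length of its boundary, because the area form is $d(\sinh t\,du)$.
* **(C3)** A geodesic segment $[x,\rho(c)x]$ projects to a simple loop, because it meets each lifted meridian at most once.

### Pieces

A *piece of sign $s$* on $W$ is a map which is branched of sign $s$ in the interior, and sends a collar of each boundary curve $c$ homeomorphically onto a band in $C_c$.

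We choose the sign of the coordinate $t$ so that $t$ increases towards $c$ in such a collar. This choice depends only on $s$ and on the side of $c$ on which $W$ lies, and changing either one reverses it. The *height* of the piece at $c$ is the value of $t$ on $c$.

**Raising.** Any height can be increased by attaching a band. More generally, suppose that $c$ is mapped homeomorphically onto a simple loop in $C_c$. We can then attach an annulus along $c$ and embed it, with sign $s$, onto the region between that loop and any higher parallel.

**Gluing.** Suppose that pieces on the two sides of $c$ have heights $t$ and $t'$.

* If their signs agree and $t+t'\le0$, raise $t$ to $-t'$. The pieces then glue to a map which is branched across $c$.
* If their signs differ, raise both heights to $\max(t,t')$. The pieces then glue to a map with a *fold* of that height along $c$.

In both cases the two boundary maps are equivariant parametrizations of the same lifted parallel. We make them agree by interpolating the lifted $u$-coordinate across a collar. In particular, the holonomy is always $\rho$.

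### Folded maps

A *folded map* is a map on $\Sigma$ made of pieces which meet in folds along finitely many disjoint curves. Isotopic folds are allowed. A fold $c$ of height $t_c$ has *length* $\ell_c\cosh t_c$. Our goal is a folded map with no folds.

Applying Gauss–Bonnet to the pieces gives
$$\operatorname{Area}(f)=2\pi N(f)+2\sum_{\text{folds }c}\ell_c\sinh t_c, \tag{1}$$
where the integer $N(f)$ is $2g-2$ minus the total branching order. Raising a fold on both sides does not change $N(f)$.

A folded map determines a complex structure on $\Sigma$, for which it is holomorphic or antiholomorphic on each piece. Near a fold, this structure is that of a band doubled along one boundary circle. The map is Lipschitz for this structure, and its energy equals its area.

Let $E_0$ be the infimum of the energy over all complex structures and all Lipschitz maps on $\Sigma$. Then
$$\operatorname{Area}(f)\ge E_0\quad\text{for every folded map }f. \tag{2}$$

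## 3. Reduction to one proposition

We consider sequences of maps $f_n$ on $\Sigma$, with complex structures $X_n$ and energies $E_n$, of two kinds:

* **(H)** $f_n$ is harmonic and $E_n\to E_0$.
* **(F)** $f_n$ is folded, with exactly $k\ge1$ folds whose lengths tend to $0$, and $X_n$ is its complex structure.

Sequences of the first kind exist by (T1).

**Proposition 1.** *In either case, after passing to a subsequence, there are folded maps $F_n$ with a constant number of folds, whose lengths tend to $0$, such that*
$$\operatorname{Area}(F_n)\le E_n+o(1).$$
*In case (F), one of the following also holds.*

1. *$F_n$ has fewer than $k$ folds.*
2. *$F_n$ has the same folds and signs as $f_n$, and every height is lower by at least a positive constant independent of $n$.*

**Proof of the theorem.** Call a folded map *tight* if $2\pi N(f)\le E_0$. By (1), a sequence with boundedly many folds, of lengths tending to $0$, has area $2\pi N+o(1)$. Since $N$ is an integer, the maps $F_n$ are eventually tight in case (H). They are also eventually tight in case (F) if the $f_n$ are tight.

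By case (H), there is a least $k\ge0$ for which there exist tight maps with $k$ folds, all arbitrarily short. Suppose that $k\ge1$. We claim that some $\varepsilon>0$ has the following property:

> Every tight map with $k$ folds, all of length less than $\varepsilon$, can be replaced by a tight map with the same folds and signs and with all heights lower by at least $\varepsilon$.

Otherwise, choose a counterexample $f_n$ for $\varepsilon=1/n$ and apply case (F). The first alternative contradicts the minimality of $k$. The second contradicts the choice of $f_n$ for large $n$.

Now start from a tight map with $k$ folds of length less than $\varepsilon$. Choose $\eta>0$ such that $\ell_c\cosh\eta<\varepsilon$ for each of its folds $c$. By lowering and then raising, we can replace every height $t_c$ with
$$\max(t_c-\varepsilon,\,-\eta).$$
The map remains tight and its folds remain shorter than $\varepsilon$, so we can repeat this step. After finitely many steps, all heights equal $-\eta$. Then (1) gives $\operatorname{Area}<2\pi N\le E_0$, contradicting (2). Hence $k=0$. ∎

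## 4. Subsurfaces with nearly trivial holonomy

Consider a sequence of subsurfaces of $\Sigma$, identified by homeomorphisms with a fixed surface $Z$. Let $\rho_n:\pi_1Z\to\mathrm{PSL}_2(\mathbb R)$ be conjugates of the representations induced by $\rho$. We call $Z$ *small* if $\rho_n$ converges to the trivial representation. Throughout this section $Z$ is small.

**Lemma 2.** *$Z$ is planar.*

*Proof.* Otherwise $Z$ contains a one-holed torus, with standard generators $a,b$. Its boundary is essential in $\Sigma$. Fix a large $n$ and lift $\rho_n(a),\rho_n(b)$ to matrices $A,B\in\mathrm{SL}_2(\mathbb R)$ near the identity. Since curves are hyperbolic, their traces $x,y$ lie in $(2,3)$, and $\operatorname{tr}[A,B]=2+\kappa$ with $0<\kappa<1$.

By symmetry, assume $x\ge y$. By the Fricke identities, the traces of $AB$ and $AB^{-1}$ are the roots $z_-\le z_+$ of
$$Q(z)=z^2-xyz+x^2+y^2-4-\kappa .$$
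We have
$$Q(-2)=(x+y)^2-\kappa>0,\qquad Q(x)=(y-2)(y+2-x^2)-\kappa<-\kappa .$$
Thus $-2<z_-<x<z_+$. The curves $ab^{\pm1}$ are simple, so $z_->2$, and hence $z_+=xy-z_-<9$. From $(x-z_-)(z_+-x)>\kappa$ we obtain
$$2<z_-<x-\kappa/9.$$

Replace $a$ with whichever of $ab^{\pm1}$ has trace $z_-$. This gives another standard pair with the same $\kappa$. Its traces lie in $(2,3)$, and their sum is smaller by at least $\kappa/9$. Repeating indefinitely gives a contradiction. ∎

Fix a representative in $\pi_1Z$ for each curve under consideration. Its coordinate $t$ then becomes a function on $\mathbb H$, depending on $n$. Since $Z$ is small, another representative changes this function by $o(1)$ on bounded sets.

**Lemma 3.** *Let $P\subset Z$ be a pair of pants, $x_n\in\mathbb H$ a bounded sequence, and $s$ a sign. For large $n$ there is a piece of sign $s$ on $P$, of area $o(1)$, whose height at each boundary curve is $t(x_n)+o(1)$.*

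*Proof.* Take standard peripheral generators with $abc=1$. Write $A=\rho_n(a)$, $B=\rho_n(b)$ and $x=x_n$. The points $x,Ax,ABx$ are distinct and $o(1)$ apart. Their possibly degenerate triangle therefore has an angle of at least $\pi/3-o(1)$. After a cyclic permutation of $a,b,c$, this angle is at $Ax$.

We claim that the path $[x,Ax]\cup[Ax,ABx]$ projects to a simple loop in $\mathbb H/\langle AB\rangle$. Use the strip model $0<\operatorname{Im}w<\pi$, with metric $|dw|/\sin(\operatorname{Im}w)$, in which $AB$ is a real translation. A geodesic has Euclidean curvature at most $|\cot(\operatorname{Im}w)|$, so it turns by at most its hyperbolic length. The tangent directions of our path thus lie in an arc of length $2\pi/3+o(1)<\pi$. Some real linear function of $w$ therefore increases strictly along the path and all its translates. This proves the claim.

Map the figure eight $a\cup b\subset P$ by the segments $[x,Ax]$ and $[x,Bx]$. Its complement consists of three annuli, attached along $a$, $b$ and $ab$. By (C3) and the claim, each of these loops is simple in its own cylinder. Embed each annulus, with sign $s$, onto the region between its loop and a parallel $o(1)$ higher. The total area is $o(1)$ by (C1) and (C2). ∎

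Fix $p\in\mathbb H$. The *relative height* of a piece at a curve of $Z$ is its height minus $t(p)$. For two adjacent pieces of the same sign the terms $t(p)$ cancel, so the gluing condition can be checked with relative heights. By (C1) and (C2), parallels of bounded relative height have length $o(1)$, and bands between them have area $o(1)$.

The next lemma says that one boundary curve of $Z$ can be kept low if the others are allowed to be slightly high.

**Lemma 4.** *Let $c_0,\dots,c_j$ be the boundary curves of $Z$, with $j\ge1$. Let $h>0$ and let $s$ be a sign. For large $n$ there are pieces of sign $s$ on $Z$, of area $o(1)$, whose relative heights tend to $-h/3^j$ at $c_0$ and to $h$ at $c_1,\dots,c_j$.*

*Proof.* For $j=1$, use the band $-h\le t-t(p)\le-h/3$, where $t$ is the coordinate for $c_0$.

For $j\ge2$, cut off a pair of pants $P$ bounded by $c_0$, $c_j$ and a curve $c'$. Put $h'=h/3^{j-1}$. By induction, the rest of $Z$ carries pieces whose relative heights tend to $-h'$ at $c'$ and to $h$ elsewhere.

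Apply Lemma 3 to $P$, taking $x_n$ at distance $h'/3$ from $p$, down the meridian for $c_0$. The relative height at $c_0$ tends to $-h'/3$. The other two have absolute value at most $h'/3+o(1)$. The sum of the two relative heights at $c'$ is eventually negative, so we can glue there. Finally, raise the relative height at $c_j$ to $h$. ∎

## 5. Proof of Proposition 1

We pass to subsequences freely.

### Step 1. Taking limits

In case (F), let $L_n$ be the greatest length of a fold, and first raise every fold by $\sqrt{L_n}$. This changes the heights and the area by $o(1)$, so it suffices to treat the modified sequence. Each fold is now the central circle of an annulus whose modulus tends to infinity. By the Schwarz lemma, its length in the hyperbolic metric of $X_n$ tends to $0$.

In both cases, apply (T3) and pull everything back by the resulting diffeomorphisms. The maps constructed below are transported back at the end. The folds are short and essential, so they eventually miss each compact subset of $\Sigma\setminus\Gamma$. On such a subset $f_n$ is therefore eventually harmonic. The energies $E_n$ are bounded, by (1) in case (F).

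Let $Y$ be a component of $\Sigma\setminus\Gamma$, and normalize $f_n$ by isometries to be bounded at a point of $\widetilde Y$. By (T2), $f_n$ converges in $C^\infty_{\rm loc}$ to a harmonic map $\phi_Y:\widetilde Y\to\mathbb H$. The holonomies $\rho_n$ on $\pi_1Y$ are then bounded, so they converge to a representation $\sigma_Y$ for which $\phi_Y$ is equivariant.

The map $\phi_Y$ is weakly conformal. In case (F) this follows by passing to the limit. If it failed in case (H), a compactly supported change of metric on $Y$ would strictly decrease the energy of $\phi_Y$. The same change would decrease the energy of $f_n$ by a definite amount for large $n$, contradicting $E_n\to E_0$.

Thus $\partial\phi_Y\cdot\overline{\bar\partial\phi_Y}=0$. By analyticity, $\phi_Y$ is holomorphic or antiholomorphic, possibly constant. It is $1$-Lipschitz by the Schwarz lemma, and Fatou's lemma gives
$$\sum_Y\operatorname{Area}(\phi_Y)\le\liminf E_n. \tag{3}$$

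### Step 2. Cutting the surface

In each $Y$ choose a compact *core* $Y_n$ bounded by horocycles. If $\phi_Y$ is constant, keep the core fixed. Otherwise, let the cores exhaust $Y$ so slowly that they miss the folds, and that $f_n$ is $o(1)$-close to $\phi_Y$ in $C^1$ along a lifted fundamental arc of each boundary horocycle.

Call the folds and the boundary curves of the cores *seams*. The image of each seam under $f_n$ has length $o(1)$. Mark a point $y_c$ on each seam $c$, keeping it fixed on the fixed cores.

The complement of the cores consists of annuli, which the folds cut into smaller annuli called *necks*. We may assume that the pattern of cores and necks is independent of $n$. The *gap* of a neck is the absolute difference between the $t$-coordinates of the images of its two marked points. We may assume that each gap either tends to $0$ or is bounded away from $0$.

* A *body* is a core with nonconstant limit map, or a neck whose gap is bounded away from $0$.
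* A *cluster* is a connected component of the union of all seams, all remaining cores and all remaining necks.

Thicken the seams slightly. The clusters become subsurfaces containing the folds in their interiors, and $\Sigma$ is obtained by gluing bodies to clusters.

### Step 3. Retracting the bodies

**Lemma 5.** *There is $h>0$ such that, for large $n$, each body carries a piece of height $t(f_n(y_c))-h$ at each boundary seam $c$. Its area is $o(1)$ for a neck, and at most $\operatorname{Area}(\phi_Y)+o(1)$ for a core $Y_n$. In case (F), its sign is that of $f_n$ on the body.*

*Proof.* By raising, we can decrease $h$ at any boundary curve at an area cost of $o(1)$. We may therefore find a separate $h$ for each one.

*Necks.* Let the images of the marked points have coordinates $t_1<t_2$, with $t_2-t_1\ge3h$. Map the neck homeomorphically onto the band $t_1+h\le t\le t_2-h$, keeping the order of its ends. The heights are as required, and the area is $o(1)$ by (C1) and (C2).

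This map and $f_n$ send each boundary curve to homotopic loops on the same side of the middle parallel. They therefore have the same degree, $\pm1$, over points of that parallel. In case (F), it follows that they have the same sign.

*Cores.* After a reflection of $\mathbb H$, assume that $\phi=\phi_Y$ is holomorphic. In case (F), $f_n$ then has sign $+$ on the core, by convergence at a regular point of $\phi$.

Let $c$ surround a puncture of $Y$. The element $\sigma_Y(c)$ is a limit of hyperbolic elements, and its translation length is zero because $\phi$ is Lipschitz. It is therefore trivial or parabolic.

If it is trivial, $\phi$ extends holomorphically over the puncture. If it is parabolic, normalize it to $w\mapsto w\pm1$ in the upper half-plane. Near the puncture, $e^{2\pi i\phi}$ is then a bounded holomorphic function with winding number $\pm1$. It extends with a simple zero, so $\phi$ maps a neighborhood of the puncture isomorphically onto a cusp. In particular, $\phi$ has finitely many critical points on $Y$.

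Choose disjoint discs $D$ about the critical points and punctures. Choose them so that $\phi$ maps each one either by $z\mapsto z^m$ onto a round disc $B(q,r)$, or isomorphically onto a cusp bounded by a horocycle. On their compact complement, $f_n$ is eventually an orientation-preserving immersion, whose area tends to that of $\phi$. Keep $f_n$ there.

It remains to extend inward from each $\partial D$, with area at most $\operatorname{Area}(\phi|_D)+o(1)$. Let $\beta_n:\mathbb R\to\mathbb H$ be the developed image of $\partial D$ under $f_n$, traversed counterclockwise. Thus $\beta_n(\theta+1)=A_n\beta_n(\theta)$, where $A_n$ is the holonomy of $\partial D$.

**(a) A critical point.** Here $A_n=1$, and $\beta_n$ converges in $C^1$ to a circle about $q$ traversed $m$ times. For large $n$, its argument as seen from $q$ is strictly increasing. Cone it to $q$ by geodesics. This gives a branched disc whose area tends to $\operatorname{Area}(\phi|_D)$.

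**(b) A puncture with trivial limit holonomy.** Here $A_n\to1$, and $f_n(y_c)\to q$ for the chosen lifts. Let $x_n$ be the point at distance $r/2$ from $q$, down the meridian for $c$.

For large $n$, the argument of $\beta_n$ as seen from $x_n$ is strictly increasing on $[0,2]$, and increases by more than $\pi$ on $[1,2]$. We can thus choose $\theta\in[0,1]$ such that the geodesic triangle
$$\bigl(x_n,\ \beta_n(\theta+1),\ A_nx_n\bigr)$$
is nondegenerate and positively oriented. Cone $\beta_n|_{[\theta,\theta+1]}$ to $x_n$, and attach this triangle along $[x_n,\beta_n(\theta+1)]$. Then use $A_n$ to identify the side $[x_n,\beta_n(\theta)]$ with $[A_nx_n,\beta_n(\theta+1)]$.

The result is an annulus mapped with sign $+$, whose area tends to $\operatorname{Area}(\phi|_D)$. Its free boundary is the loop $[x_n,A_nx_n]$, which has length $o(1)$ and is simple by (C3). Raise it to a parallel $o(1)$ higher, at an area cost of $o(1)$. The resulting height is
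$$t(x_n)+o(1)=t(f_n(y_c))-r/2+o(1),$$
so any $h<r/2$ will do.

**(c) A puncture with parabolic limit holonomy.** The displacement function $d(x,A_nx)$ is an increasing function of $|t|$. It converges in $C^1_{\rm loc}$ to the displacement function of the parabolic, whose gradient is nonzero, normal to the horocycles, and directed away from the cusp.

For large $n$, therefore, $\beta_n$ is transverse to the meridians and projects to a simple loop. Moreover, $|t|$ decreases as one crosses this loop towards the cusp side. That is the side of increasing height, so $t<0$ along $\beta_n$.

The displacement is bounded below along $\beta_n$ and tends to $0$ at $f_n(y_c)$. By (C1),
$$\min_{\beta_n}|t|-|t(f_n(y_c))|\longrightarrow\infty .$$
Hence the parallel of height $t(f_n(y_c))-1$ eventually lies above the loop, and we raise the loop to it. This parallel has length $o(1)$. By (C2), the added area is at most the length of the limiting horocycle plus $o(1)$. That length equals the area of the cusp, which is $\operatorname{Area}(\phi|_D)$. ∎

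### Step 4. The clusters are small

**Lemma 6.** *The clusters for different $n$ can be identified so that each is small and, for every fixed lift of one of its marked points, the image under $f_n$ tends to $p$.*

*Proof.* Call a sequence of paths *negligible* if $f_n$ sends the endpoints of their lifts to points at distance $o(1)$. Seams are negligible, and so are fixed paths in cores with constant limit map.

Consider a neck whose gap tends to $0$. By (C1), the images of its two marked points are $o(1)$ apart in the cylinder. Some homotopy class of paths joining them across the neck is therefore negligible. Choose a simple arc in this class.

Identify the clusters for different $n$ with a fixed surface $Z$, by homeomorphisms which are the identity on the fixed cores and match the seams, the marked points and these arcs. Every fixed path between marked points is homotopic to a fixed concatenation of negligible paths, so it is negligible. (If there are no seams, mark any one point.)

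Normalize by isometries so that one lifted marked point is sent to $p$. The image of every fixed lift of a marked point then tends to $p$. In particular, $\rho_n(a)p\to p$ for all $a\in\pi_1Z$.

If $a$ is a curve, then $\rho_n(a)$ is hyperbolic. Any limit of it is a rotation about $p$ with absolute trace at least $2$, and so is the identity. Since curves generate $\pi_1Z$, the cluster is small. ∎

### Step 5. Reassembly

Put the pieces from Lemma 5 on the bodies. We may assume that their signs are independent of $n$.

Let $Z$ be a cluster. By Lemmas 6 and 2 it is planar, and it has at least two boundary curves because they are essential. Label each boundary curve with the sign of the adjacent body. By Lemmas 5 and 6, the relative heights of the adjacent bodies tend to $-h$. The relative heights of any old folds in $Z$ tend to $0$.

Since $Z$ is planar, some curve $c$ cuts it into two subsurfaces, possibly annuli, on each of which all labels agree. In case (F), if $Z$ contains exactly one old fold, take $c$ to be that fold. This is allowed because the bodies have kept their signs.

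Apply Lemma 4 to each side, with $c_0=c$, with the sign given by its labels, and with $h/2$ in place of $h$. Along each component of $\partial Z$, the sum of the two relative heights tends to $-h/2$. We can therefore glue to the adjacent body without a fold.

Along $c$, both relative heights have negative limits. If the two signs agree, we again glue without a fold. If they differ, we obtain one fold. Its relative height has a finite negative limit, so its length tends to $0$.

Doing this in every cluster gives folded maps $F_n$. The necks, the clusters and all attached bands contribute area $o(1)$. By Lemma 5 and (3),
$$\operatorname{Area}(F_n)\le\sum_Y\operatorname{Area}(\phi_Y)+o(1)\le E_n+o(1).$$

Finally, consider case (F). A cluster with no old fold has all its labels equal, so it receives no fold. Every other cluster receives at most one. If some cluster contains two or more old folds, then $F_n$ has fewer than $k$ folds.

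Otherwise, $F_n$ has the same folds and signs as $f_n$. The old relative heights tend to $0$ and the new ones have negative limits, so every height has dropped by a definite amount. This proves Proposition 1, and with it the theorem. ∎
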